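# Small eigenspaces in finite irreducible linear groups, in every characteristic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For an invertible linear map $g$ of a finite-dimensional space $V\neq0$, put
$$\mu(g,V)=\max_\lambda\dim\ker(g-\lambda),\qquad e(g,V)=\mu(g,V)/\dim V,$$
computed over the algebraic closure. Thus $\mu$ is the largest number of Jordan blocks sharing an eigenvalue. For a group $G$ acting on $V$, put $e(G,V)=\min_{g\in G}e(g,V)$.

### The problem and previous results

P. M. Neumann conjectured in 1966 that a non-trivial irreducible linear group contains an element whose fixed space has dimension at most $\frac13\dim V$. Weaker bounds were proved by Segal–Shalev, Isaacs–Keller–Meierfrankenfeld–Moretó and Guralnick–Maróti. Guralnick and Malle [GM] proved the conjecture, with corresponding bounds for all eigenspaces when the group is simple.

The asymptotic problem asks when $\frac13$ can be replaced by an arbitrarily small $\varepsilon$. In [GM, §6] this is done for **complex** irreducible representations of large degree of finite simple groups. It is also shown there that large degree is not enough for general irreducible groups. The proof uses ordinary characters and leaves positive characteristic open.

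The later character bounds that I know concern ordinary characters, or Brauer characters of special families with constants depending on the rank [BLST]. I know of no bound tending to zero for all modular representations of simple groups. This account is from memory, as I could not consult the literature.

### New results

Throughout, $C$ and $c$ denote positive absolute constants, which may change between occurrences. The first theorem settles the problem for quasisimple groups in every characteristic.

**Theorem A.** *Let $G$ be a finite quasisimple group and $V$ a non-trivial irreducible module over an algebraically closed field. Then*
$$e(G,V)\le C(\log\dim V)^{-1/5}.$$

The second theorem treats all finite irreducible groups. To my knowledge it is new even over $\mathbb C$. Put $n(S)=n$ for $S=A_n$ or $PSL_n(q)$. For other simple classical groups, let $n(S)$ be the Witt index of the natural module.

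**Theorem B.** *Let $G\le GL(V)$ be a finite irreducible group over any field of characteristic $\ell\ge0$, and let $S$ be a non-abelian composition factor of $G$.*

1. *If $S$ is alternating or classical, then $e(G,V)\le 1200/n(S)$.*
2. *For each $\varepsilon>0$ there is $B$, depending only on $\varepsilon$, such that $e(G,V)\le\varepsilon$ whenever $|S|>B$ and $S$ is not of Lie type in characteristic $\ell$.*

The following examples show the limits of these statements. The last two use $e(g,V)\ge1/|g|$.

- The order $1/n$ in B(1) is optimal, even for fixed spaces. If $\gcd(n,q)=1$, every element of $SL_n(q)$ fixes a subspace of $\mathfrak{sl}_n$ of dimension at least $n-1$.
- The exception in B(2) is necessary, as the natural module of $SL_2(\ell^f)$ shows.
- Theorem A fails for general groups. The group $A_5^j$ has exponent $30$ and a complex irreducible module of dimension $3^j$.
- I do not claim that the rate in Theorem A is optimal. However, the Steinberg modules of $SL_n(2)$ exclude any bound $C(\dim V)^{-c}$.

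### Method

Testerman and Zalesski [TZ] study Jordan blocks indirectly. They put the element in a small subgroup, pass to weight multiplicities, and control the non-zero weights using the Weyl group (their Lemmas 3.9–3.10). They also bound dimensions using generation by few conjugates (their Lemma 2.5).

I make a loosely similar comparison in the opposite direction, from weights to Jordan blocks. In §3 a finite abelian subgroup serves as the torus. As in [TZ], the Weyl group gives no control of the zero weight. The main new step controls it by applying the generation inequality to a subgroup of bounded rank. In §4 a genuine torus is used, and in defining characteristic the weights are counted along rank-one strings.

The proofs use the classification of finite simple groups, including the Schur multipliers and the solvability of outer automorphism groups. Other cited results are stated where needed.

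## 2. Preliminaries

Let $k$ be algebraically closed of characteristic $\ell\ge 0$.

**Lemma 1.**

(a) *The function $\mu(g,\cdot)$ is subadditive along $g$-stable filtrations. Also $e(g,V)\le e(g^j,V)$ and $e(g\otimes h,V\otimes W)\le e(g,V)$.*

(b) *Suppose $g$ permutes the summands of $V=\bigoplus V_\omega$, and $\omega$ lies in a cycle of length $d=d(\omega)$. The value of $\mu(g,\cdot)$ on the sum over this cycle is at most $\mu(g^d,V_\omega)$. Hence*
$$\mu(g,V)\le\sum_\omega \dim V_\omega/d(\omega).$$

*Proof.* The first two claims in (a) are immediate. For the third, triangularize $h$. In (b), a $\lambda$-eigenvector supported on the cycle is determined by its component in $V_\omega$, and that component lies in $\ker(g^d-\lambda^d)$. ∎

Let $S$ be a non-abelian finite simple group with universal cover $\hat S$. For $x\in S$, let $\eta_k(x)$ be the maximum of $e(\hat x,V)$ over the non-trivial irreducible $k\hat S$-modules $V$. This does not depend on the lift $\hat x$.

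Given a central extension $G\to X$ and a perfect subgroup $P\le X$, write $\tilde P$ for the derived group of the preimage of $P$. It is perfect and maps onto $P$. Moreover:

$(*)$ If $y\in X$ centralizes $P$, then every lift of $y$ centralizes $\tilde P$.

Indeed, commutation with the lift is a homomorphism from $\tilde P$ to an abelian group.

## 3. Alternating groups and classical groups of large rank

**Proposition 2.** *Let $S$ be alternating or classical, with $n=n(S)\ge250$. There is $x\in S$ such that $\eta_k(x)\le600/n$ for every $k$, and $|x|$ is divisible by two distinct primes that are at least $n/50$.*

We use the following result of Guralnick and Saxl [GS]. An alternating group of degree $d\ge10$, or a simple classical group with natural module of dimension $d\ge10$, is generated by $d+1$ conjugates of any non-identity element. The same then holds for non-central elements of its quasisimple covers.

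*Proof.* Let $G=\hat S$, and let $V$ be a non-trivial irreducible $kG$-module of dimension $D$.

**Step 1: blocks.** The group $G$ is a central extension of $X$, where $X$ is $\mathrm{Alt}(Y)$, $SL(Y)$, $SU(Y)$, $Sp(Y)$ or $\Omega(Y)$. Orthogonal groups in characteristic $2$ are taken in even dimension.

The set or space $Y$ is made up of $n$ *items*: points, basis vectors, or mutually orthogonal hyperbolic pairs. In the last case there is also an anisotropic part of dimension at most $2$. Even permutations of the items belong to $X$, since $A_n$ is perfect.

Let $M$ be the largest odd integer with $5M\le n$, so $M\ge(n-9)/5>48$. Form blocks $Y_1,\dots,Y_M$ of five items each. Put the remaining items and the anisotropic part in $Y_0$, which has size or dimension at most $20$.

Suppose $I\subseteq\{0,\dots,M\}$ contains $0$ and at least two other indices. Let $X_I\le X$ be the quasisimple group of the same kind as $X$ on the blocks indexed by $I$, acting trivially on the other blocks. If two such sets $I,J$ share a non-zero index, then
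$$\langle X_I,X_J\rangle=X_{I\cup J}.\tag{1}$$
To see this, note that the left side contains all even permutations of the items involved, because two overlapping alternating groups generate the alternating group on the union. In the classical case, $X_{I\cup J}$ is generated by its standard root elements. Each involves at most two items and the anisotropic part, so an even permutation conjugates it into $X_I$.

**Step 2: the element and the torus.** By Bertrand's postulate, choose primes $m_1\in(M/8,M/4]$ and $m_2\in(M/4,M/2]$. Put $m_3=M-m_1-m_2$. All three numbers are odd and exceed $M/8$.

Let $\sigma\in A_M$ have cycle lengths $m_1,m_2,m_3$. It acts on $Y$ by permuting $Y_1,\dots,Y_M$, preserving the order of items within blocks and fixing $Y_0$. Thus $\sigma\in A:=A_{5M}\le X$. Let $x$ be its image in $S$, so that $m_1m_2$ divides $|x|$. Both primes are at least $n/50$. Let $g\in\tilde A$ lift $\sigma$.

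Choose $a\in\{3,5\}$ with $a\ne\ell$. The kernel of $\tilde A\to A$ has order at most $2$. So the $a$-cycle on the first $a$ items of $Y_i$ has a unique lift $c_i\in\tilde A$ of order $a$. This lift lies in $\tilde P$, where $P\cong A_5$ permutes the items of $Y_i$. Hence $c_i\in\tilde X_I$ for $i\in I$. By $(*)$, the $c_i$ commute with each other, and $c_i$ centralizes $\tilde X_I$ for $i\notin I$.

Fix a primitive $a$-th root of unity $\xi\in k$. We obtain a weight decomposition
$$V=\bigoplus_{\chi\in(\mathbb Z/a)^M}V_\chi,$$
where $c_i$ acts on $V_\chi$ as $\xi^{\chi_i}$.

By uniqueness of the lifts, $\tilde A$ contains elements inducing any even permutation of the $c_i$. It also contains elements inverting any even number of the $c_i$ and fixing the rest. So $\dim V_\chi$ is invariant under even permutations of the coordinates and under even numbers of sign changes.

**Step 3: non-zero weights.** Let $m\ge3$ be odd, and let $\tau$ be the cyclic shift on $(\mathbb Z/m)$-indexed vectors with entries in $\mathbb Z/a$.

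*Claim.* In any non-zero orbit of $2^{m-1}{:}A_m$ on these vectors, the proportion fixed by $\tau^u$, for $0<u<m$, is at most $1/(m-1)$.

The cycles of $\tau^u$ on coordinates have a common length $d\ge3$. Let $s$ be the size of the support of a vector in the orbit.

Suppose $s<m$. The supports are then uniformly distributed over the $s$-subsets. Consider the map
$$(\Delta,y,z)\mapsto(\Delta\setminus\{y\})\cup\{z\},$$
where $\Delta$ is a $\tau^u$-invariant $s$-subset, $y\in\Delta$ and $z\notin\Delta$. It is injective: the image meets exactly one cycle in $d-1$ points and exactly one cycle in a single point, and these determine $y$ and $z$. So the proportion of invariant supports is at most $1/(s(m-s))\le1/(m-1)$.

Suppose $s=m$. Each orbit of the group of sign changes then has $2^{m-1}$ elements, of which at most $2^{m/d}$ are fixed. Since $2^{1-2m/3}\le1/(m-1)$ for odd $m\ge3$, the claim follows.

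Now let $V^{(j)}$ be the sum of the $V_\chi$ for which the $j$-th cycle of $\sigma$ is the first on which $\chi$ is non-zero. Put $m=m_j$, and write $\psi$ for the restriction of $\chi$ to that cycle. The $g$-orbit of $\chi$ has length at least $m/\#\{u \bmod m:\tau^u\psi=\psi\}$. Lemma 1(b) and the claim give
$$\mu(g,V^{(j)})\le\frac1m\sum_{u=0}^{m-1}\ \sum_{\chi:\ \tau^u\psi=\psi}\dim V_\chi\le\frac2m\dim V^{(j)},$$
where $\chi$ runs over the weights of $V^{(j)}$. The non-zero weights therefore contribute at most $16D/M$ to any eigenspace of $g$.

**Step 4: the zero weight.** Let $I$ consist of $0$ and two consecutive indices from each cycle of $\sigma$. We may assume $1\in I$. Put $L=\tilde X_I$. Its degree or natural dimension lies between $30$ and $80$, so $L$ is generated by $81$ $L$-conjugates of $c_1$.

Let $W$ be the common fixed space of the $c_i$ with $i\notin I$. It is $L$-stable and contains $V_0$.

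Put $J=\{1\}\cup(\{1,\dots,M\}\setminus I)$, so $|J|=M-5$. For $j\in J$, let $W_j$ be the sum of the $V_\chi$ with $\operatorname{supp}\chi\cap J=\{j\}$. These subspaces are independent, and by Step 2 they have equal dimension. Also $W_1=(c_1-1)W$. Hence $\dim(c_1-1)W\le D/(M-5)$, and so
$$\dim W/W^L\le 81D/(M-5).$$

Let $U$ be an eigenspace of $g$ on $V_0$. A vector in $U\cap W^L$ is fixed by every subgroup $g^jLg^{-j}=\tilde X_{\sigma^jI}$. Consecutive sets $\sigma^jI$ share non-zero indices, and together these sets cover all indices. By (1), these subgroups generate a group mapping onto $X$. As $G$ is perfect, that group is $G$.

Since $V^G=0$, we get $U\cap W^L=0$, so $\dim U\le81D/(M-5)$. Together with Step 3,
$$e(g,V)\le\frac{97}{M-5}\le\frac{485}{n-34}\le\frac{600}n.\qquad∎$$

## 4. Groups of Lie type of given rank

Apart from finitely many exceptions, a simple group $S$ of Lie type has universal cover $G=\mathbf G^F$. Here $\mathbf G$ is simple and simply connected of rank $r$ in characteristic $p$, and $F$ is a Steinberg endomorphism. We assume this throughout the section.

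For Suzuki and Ree groups, let $q=p^{2f+1}$ be such that $F^2$ is the $q$-Frobenius map. Otherwise, let $q$ be such that $F$ is the $q$-Frobenius map composed with a possibly trivial graph automorphism.

Fix an $F$-stable Borel subgroup $\mathbf{UT}$ with $\mathbf T$ an $F$-stable maximal torus. Let $\alpha_1,\dots,\alpha_\nu$ be all the positive roots. Then $\nu\le2r^2$, and all root heights are less than $4r$.

**Lemma 3.** *There are $t\in\mathbf T^F$ and $b\le Cr$ such that every $\alpha_j(t)$ has order at least $(q-1)/b$. In particular, the image of $t$ in $S$ has at least this order.*

*Proof.* Let $y$ be the sum of the positive coroots, and let $\zeta$ generate $\mathbb F_q^\times$. Outside the Suzuki and Ree cases, take $t=y(\zeta)$. Then $\alpha(t)=\zeta^{2\operatorname{ht}\alpha}$, so $b=8r$ works.

In the remaining cases take $t=y(\zeta)F(y(\zeta))$, which is $F$-fixed. For a positive root $\alpha$, the character $\alpha\circ F$ is $p^f$ or $p^{f+1}$ times a positive root. Hence $\alpha(t)=\zeta^{u+vp^f}$, with $u,v$ positive integers bounded by an absolute constant. Now
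$$p(u+vp^f)(u-vp^f)\equiv pu^2-v^2\pmod{q-1}.$$
So $\gcd(u+vp^f,q-1)$ divides $pu^2-v^2$. This integer is bounded, since $p\le3$, and is non-zero, since $\sqrt p$ is irrational.

The last assertion holds because roots are trivial on $Z(G)$. ∎

The cross-characteristic case follows from standard arguments.

**Proposition 4.** *If $\ell\ne p$, then $e(t,V)\le Cr/q$ for every non-trivial irreducible $kG$-module $V$.*

*Proof.* We may assume $q\ge2r$. Put $U=\mathbf U^F$. For $0<j<(q-1)/b$, no root takes the value $1$ on $t^j$, so $t^j$ acts fixed-point-freely on $U$. It therefore fixes no non-trivial conjugacy class of $U$. By Brauer's permutation lemma, it fixes no non-trivial irreducible character.

The module $V|_U$ is semisimple. Applying Lemma 1(b) to its homogeneous components gives
$$\mu(t,V)\le\frac b{q-1}\dim V+\dim V^U.$$

If $V^U\ne0$, then $V$ is a quotient of a module induced from a one-dimensional module of $U\mathbf T^F$. Taking $U$-fixed points is exact. Mackey's formula and the Bruhat decomposition therefore bound $\dim V^U$ by the order of the Weyl group, which is at most $C(2r)^r$.

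The Landazuri–Seitz bounds [LS] give $\dim V\ge cq^r$, except for Suzuki groups, where $\dim V\ge cq^{3/2}$. In either case $\dim V^U/\dim V\le Cr/q$. ∎

For $\ell=p$ we use the theorems of Steinberg and Curtis ([St, §13], [J, II.3]). Every irreducible $kG$-module is the restriction of a tensor product of Frobenius twists
$$\bigotimes_{0\le i<\log_pq}L(\lambda_i)^{[i]}\tag{2}$$
with each $\lambda_i$ $p$-restricted. Each $L(\lambda_i)$ is irreducible for the Lie algebra. It is thus generated from a highest weight vector by the negative root vectors $f_1,\dots,f_\nu$, and $f_j^p$ acts as zero.

The next lemma is the "essential monomials" construction of Vinberg and Feigin–Fourier–Littelmann [FFL].

**Lemma 5.** *Let $\lambda$ be $p$-restricted, and let $v\in L(\lambda)$ be a highest weight vector. There is a set $\Sigma\subseteq\{0,\dots,p-1\}^\nu$, closed under decreasing coordinates, such that the vectors $f^xv=f_1^{x_1}\cdots f_\nu^{x_\nu}v$ with $x\in\Sigma$ form a basis.*

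*Proof.* Order $\mathbb Z_{\ge0}^\nu$ by total degree and then lexicographically. Let $\Sigma$ consist of those $x$ for which $f^xv$ is not in the span of the earlier vectors. These vectors form a basis.

Let $\epsilon_j$ be the $j$-th unit vector. By the Poincaré–Birkhoff–Witt theorem, $f_jf^z$ equals $f^{z+\epsilon_j}$ plus monomials of smaller degree. Applying $f_j$ to a dependence relation shows that $x\notin\Sigma$ implies $x+\epsilon_j\notin\Sigma$. Finally, $p\epsilon_j\notin\Sigma$. ∎

**Proposition 6.** *If $\ell=p$ and $V$ is an irreducible $kG$-module of dimension $D$, then $e(t,V)\le Cr^3D^{-1/(25r^4)}$.*

*Proof.* Choose sets $\Sigma_i$ as in Lemma 5 for the factors in (2). Then $V$ has a basis of $t$-eigenvectors indexed by
$$\Sigma=\Big\{x=\sum_ip^ix^{(i)}:x^{(i)}\in\Sigma_i\Big\}\subseteq\{0,\dots,q-1\}^\nu.$$
The eigenvalue at $x$ is a fixed scalar times $\prod_j\alpha_j(t)^{-x_j}$.

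A *$j$-string* is a non-empty intersection of $\Sigma$ with a line parallel to the $j$-th axis. By Lemma 3, a given eigenvalue occurs at most $b+1$ times on each string. Decreasing base-$p$ digits shows that the $j$-string through $x$ has at least
$$w_j(x)=\prod_i(x_j^{(i)}+1)$$
elements. (This is the dimension of the irreducible $SL_2$-module of highest weight $x_j$.) Put $w(x)=\prod_jw_j(x)$.

Let $K\ge1$. There are at most $\nu D/K$ strings of size at least $K$. A point on none of them satisfies $w(x)<K^\nu$. Hence
$$e(t,V)\le\frac{\nu(b+1)}K+\frac{K^{2\nu}}D\sum_{x\in\Sigma}w(x)^{-2}=\frac{\nu(b+1)}K+K^{2\nu}\prod_i\theta_i,$$
where $\theta_i$ is the average of $\prod_j(z_j+1)^{-2}$ over $z\in\Sigma_i$.

Put $D_i=|\Sigma_i|$. Since $\sum_{u\ge1}u^{-2}<2$, we have $\theta_i\le2^\nu/D_i$. If $D_i\ge2$, we also have $\theta_i\le(1+(D_i-1)/4)/D_i\le5/8$. Therefore
$$\theta_i^{2\nu+1}\le(5/8)^{2\nu}\,2^\nu/D_i\le1/D_i.$$
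The bound $\theta_i^{2\nu+1}\le 1/D_i$ also holds when $D_i=1$. So $\prod_i\theta_i\le D^{-1/(2\nu+1)}$.

Taking $K=D^{1/(2\nu+1)^2}$ gives $e(t,V)\le(\nu(b+1)+1)/K$. The result follows because $2\nu+1\le5r^2$. ∎

## 5. Proof of Theorem A

Put $S=G/Z(G)$, $D=\dim V$ and $\Lambda=\log D$. We may assume $G=\hat S$. By enlarging $C$ we may assume that $D$ is large, which excludes any given finite list of groups.

If $S=A_n$, then $D\le n!$, so $n\ge\Lambda^{1/2}$, and Proposition 2 applies.

Otherwise $S$ is of Lie type, of rank $r$. If $r\ge\Lambda^{1/5}$, then $S$ is classical with $n(S)\ge r/2\ge250$, and Proposition 2 applies again.

Suppose $r<\Lambda^{1/5}$. If $\ell=p$, Proposition 6 gives
$$e(G,V)\le C\Lambda^{3/5}\exp(-\Lambda^{1/5}/25).$$
If $\ell\ne p$, then $D\le|G|\le q^{10r^2}$, so Proposition 4 gives
$$e(G,V)\le C\Lambda^{1/5}\exp(-\Lambda^{3/5}/10).$$
Both bounds are $O(\Lambda^{-1/5})$. ∎

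## 6. Arbitrary finite irreducible groups

For a permutation $g$ of a finite set $\Omega$, let $\kappa(g,\Omega)$ be its number of cycles divided by $|\Omega|$. This is the average over points of the reciprocal of the cycle length. So $\kappa$ does not decrease when we replace $g$ by a power, or replace $\Omega$ by a quotient with fibres of equal size.

**Lemma 7.** *Let $g$ be an affine permutation of a finite vector space $A$ over a prime field $\mathbb F_s$. If the order of its linear part is divisible by a prime power $m=a^b>1$, then $\kappa(g,A)\le4/m$.*

*Proof.* Each power of $g$ has at most as many fixed points as its linear part. By the orbit-counting lemma we may assume that $g$ is linear. Passing to a power, we may assume $|g|=m$.

If $a\ne s$, then $A$ has a faithful irreducible summand $A'$. All its non-zero vectors lie in cycles of length $m$. So $\kappa(g,A)\le1/m+1/|A'|\le2/m$.

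If $a=s$, then $A$ has a summand that is a single Jordan block of size $d>a^{b-1}$. For $0\le i<b$, the power $g^{a^i}$ fixes $a^{a^i}$ vectors of this summand. Thus
$$\kappa(g,A)\le a^{-b}+\sum_{i=0}^{b-1}a^{a^i-i-d}.$$
The last term of the sum is at most $a^{-b}$. The integers $a^i-i$ are non-decreasing, and strictly increasing for $i\ge1$. So the sum is at most $3a^{-b}$. ∎

**Lemma 8.** *In a finite group, let $g$ cyclically permute distinct, pairwise commuting quasisimple subgroups $T_1,\dots,T_m$, with product $P$. Let $W\neq0$ be a $k\langle P,g\rangle$-module that is semisimple for $P$ and has $W^P=0$. Then $e(g,W)\le2/m$.*

*Proof.* Let $W_1$ be a $P$-homogeneous component lying in a $g$-cycle of length $d$, and put $h=g^d$. By Lemma 1(b), it suffices to prove $e(h,W_1)\le2d/m$.

Some $T_i$ acts on $W_1$ as a multiple of an irreducible module $X$ of dimension at least $2$. The $h$-orbit of $T_i$ has length $u\ge m/d$. The groups in this orbit span $u$ commuting full matrix algebras in $\operatorname{End}W_1$, and $h$ permutes these cyclically. By the Skolem–Noether theorem, we can write $W_1=X^{\otimes u}\otimes Y$ and $h=h'\otimes h''$, where
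$$h'(v_1\otimes\dots\otimes v_u)=\phi v_u\otimes v_1\otimes\dots\otimes v_{u-1}$$
for some $\phi\in GL(X)$.

Choose a basis of $X$ in which $\phi$ is triangular. Filter $X^{\otimes u}$ by the sum of the indices of a basis tensor. On the associated graded space, $h'$ permutes the basis lines by cyclic shift. A non-trivial shift fixes a proportion at most $2^{-u/2}$ of these lines. Lemma 1 and orbit counting give
$$e(h,W_1)\le\frac{1+(u-1)2^{-u/2}}u\le\frac2u\le\frac{2d}m.\qquad∎$$

The next reduction follows the usual Clifford-theoretic case division. Its last case is a calculation of Hall–Higman type.

**Proposition 9.** *Let $N$ be a finite perfect group, $g\in N$, $m\ge2$ and $\eta>0$. Suppose that the image $x$ of $g$ in every simple quotient of $N$ satisfies $\eta_k(x)\le\eta$ and $\eta_{\mathbb C}(x)\le\eta$, and has order divisible by a prime power that is at least $m$. Then every non-trivial irreducible $kN$-module $W$ satisfies*
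$$e(g,W)\le\max(2\eta,\,4/\sqrt m).$$
*If each such order is divisible by two distinct primes that are at least $m$, then $e(g,W)\le\max(2\eta,\,4/m)$.*

*Proof.* The hypotheses pass to every non-trivial quotient of $N$, and the order of $g$ in such a quotient has the stated divisors. In particular, $g$ has a cycle of length at least $m$ in every non-trivial permutation action of $N$.

**Step 1.** *If $N$ is transitive on $\Omega$ and $|\Omega|>1$, then $\kappa(g,\Omega)\le\max(2\eta,4/m)$.*

We may assume that the action is primitive and faithful. Let $A$ be a minimal normal subgroup, which is then transitive. The number of cycles of $g$ equals the dimension of its fixed space on $\mathbb C\Omega$.

If $A$ is abelian, the action is affine. The linear group $N/A$ is non-trivial because $N$ is perfect, so Lemma 7 applies.

Suppose $A$ has several non-abelian simple factors. Then $g$ has a cycle $T_1,\dots,T_u$ on them with $u\ge m$. Let $P$ be their product. Each $T_i$ is normal in the transitive group $A$, so it fixes no point. Hence $P$ is faithful on each of its orbits. As $|P|$ is divisible by the $u$-th power of a prime, each orbit has more than $u$ points. Thus $\dim(\mathbb C\Omega)^P\le|\Omega|/u$. Applying Lemma 8 to the sum of the non-trivial $P$-components gives $\kappa(g,\Omega)\le3/u$.

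Suppose $A$ is non-abelian simple. Since $\operatorname{Out}A$ is solvable and $N$ is perfect, $N=A\times C_N(A)$. So $\mathbb C\Omega$ is the sum of one trivial module and modules $X\otimes Y$ with $X$ a non-trivial irreducible $A$-module. Hence $\kappa(g,\Omega)\le1/|\Omega|+\eta$. Finally, $1/|\Omega|\le1/\dim X\le\eta$.

**Step 2.** We may assume that $W$ is faithful. If $W$ is imprimitive, Step 1 and Lemma 1(b) give the result.

Otherwise every normal subgroup acts homogeneously. In particular, every abelian normal subgroup lies in the scalar group $Z=Z(N)$. Let $R/Z$ be a minimal normal subgroup of $N/Z$.

*Case 1: $R/Z$ is non-abelian.* Then $R'$ is a central product of quasisimple groups, permuted transitively by $N$. As $R'$ acts faithfully and homogeneously, none of these factors fixes a non-zero vector.

If there are several factors, apply Lemma 8 to a $g$-cycle of length at least $m$. This gives $e(g,W)\le2/m$.

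If there is one factor $T$, then $N=TC_N(T)$, as in Step 1. So $T/Z(T)$ is a simple quotient of $N$, and $W=X\otimes Y$ with $X$ a non-trivial irreducible $T$-module. Lemma 1(a) gives $e(g,W)\le\eta$.

*Case 2: $A=R/Z$ is an elementary abelian $s$-group.* Since $Z(R)=Z$, commutation defines a non-degenerate alternating form on $A$. Thus $\dim A\ge2$, and the irreducible action of $N$ on $A$ is non-trivial.

Write $W=X\otimes Y$, with $R$ acting irreducibly on $X$ and trivially on $Y$. Then $g=g_X\otimes g_Y$, so it suffices to bound $e(g_X,X)$. Put $D=\dim X$.

Coset representatives for $Z$ in $R$ span $\operatorname{End}X$. They are linearly independent, since they afford distinct characters of $R$ under conjugation. So $D^2=|A|$. Conjugation by $g_X$ permutes the lines they span exactly as $g$ permutes $A$. Consequently
$$\mu(g_X,X)^2\le\dim C_{\operatorname{End}X}(g_X)\le\kappa(g,A)D^2.$$
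Lemma 7 gives $e(g,W)\le2/\sqrt m$. This proves the first assertion.

For the second assertion, only Case 2 needs improving. Choose a prime $a\ge m$, with $a\ne s$, dividing the order of $g$ on $A$. Let $h$ be a power of $g_X$ that has order $a$ on $A$. Commutation with $h^a$ is a homomorphism $A\to Z$, so $h^{as}$ centralizes $R$ and is scalar. Replacing $h$ by a scalar multiple of $h^s$, we may assume $h^a=1$.

If $\ell\ne a$, let $d_1,\dots,d_a$ be the multiplicities of the $a$-th roots of unity as eigenvalues of $h$. If $\ell=a$, let $d_i$ be the number of Jordan blocks of $h$ of size at least $i$. In both cases $\sum d_i=D$, $\max d_i=\mu(h,X)$, and
$$\sum d_i^2=\dim C_{\operatorname{End}X}(h)\le D^2/a+|C_A(h)|.$$
It follows that
$$\sum(d_i-D/a)^2\le|C_A(h)|=D^2/|[A,h]|.$$

Since $a\neq s$, the space $[A,h]$ is non-degenerate, say of order $s^{2u}$, and $a$ divides $|Sp_{2u}(s)|$. So $a$ divides $s^j\pm1$ for some $1\le j\le u$, which gives $s^u\ge a-1$. Therefore
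$$e(g,W)\le e(h,X)\le\frac1a+\frac1{a-1}\le\frac3m.\qquad∎$$

### Proof of Theorem B

Let $k$ be the algebraic closure of the ground field. Choose $N\trianglelefteq G$ minimal subject to having $S$ as a composition factor.

Let $P$ be a maximal normal subgroup of $N$, and let $P_0$ be the intersection of its $G$-conjugates. All composition factors of $N/P_0$ are isomorphic to $N/P$. By minimality of $N$, the group $P_0$ has no composition factor $S$. Hence $N/P\cong S$.

So $N$ is perfect, and it maps onto the direct product of all its simple quotients $N/P$. Given $x\in S$, we can therefore choose $g\in N$ whose image in each simple quotient corresponds to $x$.

By Clifford's theorem, $V|_N$ is semisimple, and $V^N=0$. For finite groups both properties survive extension of scalars to $k$. By Lemma 1(a), the bounds of Proposition 9 thus apply to $e(g,V)$.

(1) Put $n=n(S)$. The claim is trivial if $n<250$. Otherwise take $x$ from Proposition 2. The second assertion of Proposition 9, with $\eta=600/n$ and $m=n/50$, gives $e(g,V)\le1200/n$.

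(2) By (1), and after discarding finitely many groups, we may assume that $S$ is as in §4, with $p\ne\ell$ and with rank bounded in terms of $\varepsilon$. Then $q\to\infty$ as $|S|\to\infty$. Let $x$ be the image of $t$.

Proposition 4 shows that $\eta_k(x)$ and $\eta_{\mathbb C}(x)$ tend to $0$, uniformly in $k$. By Lemma 3, $|x|\to\infty$, so the largest prime power dividing $|x|$ also tends to infinity. The first assertion of Proposition 9 completes the proof. ∎

## References

- [BLST] R. Bezrukavnikov, M. Liebeck, A. Shalev, P. H. Tiep, *Character bounds for finite groups of Lie type*, Acta Math. 221 (2018).
- [FFL] E. Feigin, G. Fourier, P. Littelmann, *Favourable modules: filtrations, polytopes, Newton–Okounkov bodies and flat degenerations*, Transform. Groups 22 (2017).
- [GM] R. Guralnick, G. Malle, *Products of conjugacy classes and fixed point spaces*, J. Amer. Math. Soc. 25 (2012).
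- [GS] R. Guralnick, J. Saxl, *Generation of finite almost simple groups by conjugates*, J. Algebra 268 (2003).
- [J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., AMS, 2003.
- [LS] V. Landazuri, G. Seitz, *On the minimal degrees of projective representations of the finite Chevalley groups*, J. Algebra 32 (1974).
- [St] R. Steinberg, *Endomorphisms of linear algebraic groups*, Mem. Amer. Math. Soc. 80 (1968).
- [TZ] D. Testerman, A. E. Zalesski, *Irreducible representations of simple algebraic groups in which a unipotent element is represented by a matrix with single non-trivial Jordan block*, arXiv, 2017.
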